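# Number and lifetime of attractors in sparse Boolean networks with multi-node interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the attractors of the bipartite Boolean model of gene regulation with multi-node interactions and excitatory self-regulation, in which Hurry, Mozeika and Annibale observed multistability numerically. We consider $N\to\infty$ genes and a large but fixed mean number $c$ of genes per transcription factor. Without noise, and with genes silent by default, any positive fraction of bidirectional links gives $\exp[(1+o(1))N(\ln c)^2/c]$ attractors. With noise, we prove that $\exp[(\Sigma+o(1))N(\ln c)^2/c]$ attractors persist for times exponential in $N$, where $\Sigma$ is an explicit function of the noise levels, the thresholds and the bidirectionality. A matching upper bound shows that no states, whether static, cyclic or chaotic, retain more information. This establishes an ergodicity breaking phase at finite noise and gives its complexity to leading order in $c$. The proofs use neither detailed balance nor a closure approximation.

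## 1. Introduction

Since the work of Kauffman [1], attractors of random Boolean networks have served as models of cell types. This interpretation requires many attractors, which differ in many genes and survive the noise of gene expression.

Bipartite models [2, 3] describe genes and transcription factors (TFs) separately. A TF is formed only when all its constituent genes are expressed, so the interactions between genes are multi-node. Hurry, Mozeika and Annibale [4] added bidirectional links, through which a TF regulates its own constituents. From simulations and dynamical cavity equations they found several attractors, which persisted under weak gene noise but not under TF noise. They left two problems open: to calculate the number of attractors, and to establish that ergodicity is broken at low noise.

Existing counts mostly concern noiseless dynamics. The mean number of fixed points is one under a neutrality condition on the update rules [5]. Marcus, Turner, Bunin and Derrida [6] recently found that its first two moments stay finite, away from transitions, in several sparse networks with one-way links. Short cycles in sparse networks with reciprocal links have been counted by cavity methods [7, 8]. Such counts do not say which attractors withstand noise. For instance, an isolated self-activating gene can double the number of noiseless attractors, yet it forgets its state in a time independent of $N$ at any positive noise.

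Here we solve both problems of [4] for excitatory self-regulation and large connectivity. We build the attractors from independent sets of the bipartite graph that are large in both layers. Perkins and Wang [9] determined the sizes for which such sets exist, by adapting an argument of Frieze [10]. We need a counting version of that argument, which we combine with the planting method of [11]. The closest dynamical result we know is that of Coja-Oghlan and Efthymiou [12], who used planting to prove shattering of independent sets and slow mixing of a reversible chain on them. Our use of graph expansion to contain errors follows the idea of expander codes [13]. The new steps are the stability analysis without detailed balance, up to the exact threshold, and an upper bound valid for all initial states.

Section 2 defines the model and states the results. Section 3 constructs the candidate attractors. Sections 4 and 5 treat their dynamics without and with noise, and Section 6 proves the upper bound at finite noise. Section 7 discusses the scope of the results. The random graph estimates are proved in the appendices.

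## 2. Model definitions and results

### 2.1. Network and dynamics

There are $N$ genes, labelled $i$, and $P=\alpha N$ TFs, labelled $\mu$. The pairs $(\eta_i^\mu,\xi_i^\mu)$ are drawn independently as follows.

- With probability $c/N$ there is a *synthesis link*, $\eta_i^\mu=1$. It is *bidirectional*, $\xi_i^\mu=1$, with probability $p$, and otherwise $\xi_i^\mu=0$.
- Given $\eta_i^\mu=0$, there is a *unidirectional link* $\xi_i^\mu=\pm1/d$ with probability $d/N$, with any fixed bias in the sign. Otherwise $\xi_i^\mu=0$.

This is the ensemble of [4] with excitatory self-regulation ($b=1$ there). We fix $\alpha,d>0$ and $0<p\le1$. The variables $s_i,\tau_\mu\in\{0,1\}$ evolve by

$$
\tau_\mu(t)=\theta\Big(\epsilon-\sum_i\eta_i^\mu[1-s_i(t)]-\hat z_\mu(t)\Big),\qquad
s_i(t+1)=\theta\Big(\vartheta+\sum_\mu\xi_i^\mu\tau_\mu(t)-z_i(t)\Big). \tag{1}
$$

Here $0<\epsilon<1$, and $\theta$ is the step function with $\theta(0)=0$. The noise variables $z$ and $\hat z$ are independent, with distribution functions $\phi(\beta x)$ and $\phi(\hat\beta x)$, where $\phi(x)=1/(1+e^{-x})$. For $\hat\beta=\infty$, (1) is the nonlinear threshold model of [4]. The simultaneous update of both layers, also used in [4], consists of two interleaved copies of (1).

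Throughout we write

$$\ell=\ln c,\qquad n=N\ell/c .$$

A statement holds *whp* if, for each sufficiently large fixed $c$, its probability over the network tends to one as $N\to\infty$. Terms $o(1)$ vanish when $N\to\infty$ and then $c\to\infty$. Constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, never depend on $c$ or $N$. Those in $O(\delta)$ and $O(\omega)$ are also independent of the small parameters $\delta,\omega$ introduced below. We omit integer parts.

### 2.2. Results

**Theorem 1.** *Let $\beta=\hat\beta=\infty$ and $\vartheta<0$, and let $\mathcal N$ be the number of attractors of all periods. For every $\chi>0$, whp*

$$(1-\chi)\,n\ell\le\ln\mathcal N\le(1+\chi)\,n\ell .$$

At finite noise a finite network is ergodic, so attractors must be defined through a time scale. Let $M(t)$ be the largest $M$ for which there are initial states $\mathbf s^1,\dots,\mathbf s^M$ and disjoint sets of states $\mathcal T^1,\dots,\mathcal T^M$ with

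$$\mathrm P\big(\mathbf s(t)\in\mathcal T^m\mid \mathbf s(0)=\mathbf s^m\big)\ge 2/3\quad\text{for all } m .$$

Thus $M(t)$ is the number of initial states that can still be told apart at time $t$. Define

$$
u_1=\phi(-\beta\vartheta)\,(1-e^{-\hat\beta}),\qquad
u_2=p\,\phi(\hat\beta\epsilon)\,(1-e^{-\beta}),\qquad
\Sigma=\frac{\max(u_1+u_2-1,\,0)}{u_1u_2}. \tag{2}
$$

**Theorem 2.** *Let $0<\beta<\infty$, $0<\hat\beta\le\infty$, $\vartheta\in\mathbb R$ and $\chi>0$.*

*(i) If $\Sigma>0$, there is $\kappa_0>0$ such that whp there are at least $e^{(\Sigma-\chi)n\ell}$ sets of states at mutual Hamming distance $\Omega(n)$ with the following property. Each contains a state from which the dynamics stays in that set up to time $e^{\kappa_0n}$, with probability at least $1-e^{-\kappa_0n}$.*

*(ii) For every $\kappa>0$, whp $\ln M(t)\le(\Sigma+\chi)n\ell$ for all $t\ge e^{\kappa n}$.*

In particular, for every sufficiently small $\kappa>0$, whp

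$$
\Big|\frac1N\ln M(e^{\kappa n})-\Sigma\,\frac{(\ln c)^2}{c}\Big|\le\chi\,\frac{(\ln c)^2}{c}.
$$

### 2.3. A symmetric description

Call a gene *marked* when it is silent, and a TF *marked* when it is present. The marked sets are denoted $F(t)$ and $B(t)$ respectively. Let $V_1$ be the layer of genes and $V_2$ the layer of TFs, and put $\bar r=3-r$. Set

$$
\beta_1=\beta,\quad\beta_2=\hat\beta,\quad p_1=p,\quad p_2=1,\quad
\rho_1=\phi(-\beta\vartheta),\quad\rho_2=\phi(\hat\beta\epsilon),\quad
\gamma_r=p_r(1-e^{-\beta_r}),
$$

so that $u_r=\rho_r\gamma_{\bar r}$. In the setting of Theorem 1 we take $\rho_1=\rho_2=1$, which gives $u_1=1$, $u_2=p$ and $\Sigma=1$.

The inputs to the nodes are $w_i=\beta\sum_{\mu\in B}\xi_i^\mu$ and $w_\mu=\hat\beta\sum_{i\in F}\eta_i^\mu$, with $\infty\cdot0=0$. Given the other layer, nodes are marked independently, with probabilities $\pi_i=\phi(-\beta\vartheta-w_i)$ and $\pi_\mu=\phi(\hat\beta\epsilon-w_\mu)$. For $\hat\beta=\infty$ the latter means $\pi_\mu=e^{-w_\mu}$. When $\beta<\infty$ there is therefore a constant $C$ such that, for $j\in V_r$,

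$$
\pi_j\le Ce^{-w_j},\qquad\text{and}\qquad \rho_re^{-w_j}\le\pi_j\le\rho_r\ \text{ if } w_j\ge0. \tag{3}
$$

We use two standard bounds repeatedly. First,

$$\#\{S\subset V_r:|S|\le xn\}\le c^{xn}(1+1/c)^{|V_r|}\le e^{(x+o(1))n\ell}, \tag{4}$$

uniformly in $x$. Second, a sum $Y$ of independent variables with values in $[0,b]$ obeys the Chernoff bound

$$\mathrm P(Y\ge t)\le(e\,\mathrm EY/t)^{t/b}. \tag{5}$$

## 3. Candidate attractors

Fix $x_1,x_2>1$. A *free pair* $U=(U_1,U_2)$ consists of $x_1n$ genes and $x_2n$ TFs with no synthesis link between them. We look for attractors in which nearly all marked nodes lie in $U$. Marked nodes outside $U$ are called *strays*.

The origin of (2) is as follows. If the nodes of $U_r$ are marked with probability $\rho_r$, the strays in the other layer have density roughly $c^{-u_rx_r}$. Each stray has of order $c$ neighbours, so stability should require $x_r>1/u_r$. The number of free pairs has exponent

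$$\sigma=x_1+x_2-x_1x_2,$$

and this equals $(u_1+u_2-1)/(u_1u_2)$ at $x_r=1/u_r$. We now turn this picture into a proof.

**Lemma 1** (Appendix A). *If $\sigma>0$, the number $Z$ of free pairs satisfies $\mathrm EZ=e^{(\sigma+o(1))n\ell}$, and whp $Z\ge e^{-o(n)}\mathrm EZ$.*

Assume $\Sigma>0$, and choose $x_r>1/u_r$ with $\sigma>\max(0,\Sigma-\chi/2)$. Since $u_rx_r>1$, we can choose $\lambda_r\in(0,1)$ and $h,y,\zeta>0$ such that, for both $r$,

$$
\lambda_r\ge1-\rho_{\bar r}(1-e^{-\beta_r}),\qquad
x_{\bar r}p_r(1-\lambda_r)\ge1+2h,\qquad
2\zeta\le y\ln(1/\lambda_r)\le h. \tag{6}
$$

Next take $\omega>0$ small, then $\delta>0$ small in terms of $\omega$. Put $k=\delta N/c$, so that $\ell k=\delta n$.

The *supporters* of $j\in V_r\setminus U_r$ are the nodes of $U_{\bar r}$ joined to $j$ by a synthesis link, which must be bidirectional if $j$ is a gene. A marked supporter contributes $\beta_r$ to $w_j$, and so helps to keep $j$ unmarked. Let $m_j$ be the number of supporters, and call $j$ *weak* if $m_j<y\ell$. A free pair is *regular* if the following hold in both layers.

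- **(R1)** There are at most $k/4$ weak nodes.
- **(R2)** The sum of $\lambda_r^{m_j}$ over non-weak $j\in V_r\setminus U_r$ is at most $Nc^{-1-\zeta}$.
- **(R3)** For every $T\subset V_r\setminus U_r$ with $|T|\le2k$, the synthesis links between $T$ and $U_{\bar r}$ have at most $\omega n$ endpoints in $U_{\bar r}$. The number of these links exceeds the number of these endpoints by at most $\omega\ell k$.
- **(R4)** Any $2k$ nodes of $V_r$ carry at most $\omega\ell k$ unidirectional links. At most $\omega\ell k$ unidirectional links join $U_1$ and $U_2$.
- **(R5)** At most $e^{o(n\ell)}$ free pairs $U'$ have $|U_1\cap U_1'|\ge n$.

**Lemma 2** (Appendix B). *Conditional on being free, a given pair is regular with probability $1-e^{-\Omega(n)}$.*

By Markov's inequality, whp at most $e^{-\Omega(n)}\mathrm EZ$ free pairs are irregular. By Lemma 1, at least $Z/2$ are then regular. Greedy selection using (R5) gives a family $\mathcal U$ of $e^{(\sigma-o(1))n\ell}$ regular pairs whose gene sets pairwise share fewer than $n$ genes. For $U\in\mathcal U$ define

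$$\mathcal T(U)=\{F:\ |F\setminus U_1|\le2k,\ |F|\ge(1+\omega)n\}.$$

States from two different such sets share at most $n+4k$ silent genes. Since $k=o(n)$, their Hamming distance is at least $\omega n$.

We start the dynamics from $F(0)=U_1$. Suppose that $B(t)$ has at most $2k$ strays. By (R3) and (R4), all but $3\omega n$ genes of $U_1$ have no link to $B(t)$, and these are marked independently with probability $\rho_1$. As $\rho_1x_1>1$, we may assume $\rho_1(x_1-3\omega)\ge1+2\omega$. Hence

$$\mathrm P\big(|F(t+1)|<(1+\omega)n\mid B(t)\big)\le e^{-\Omega(n)}, \tag{7}$$

and this probability is zero in the noiseless case. To stay in $\mathcal T(U)$, it is therefore enough to keep the number of strays in each layer at most $2k$.

## 4. Noiseless dynamics

We now prove Theorem 1. Write $d_j$ for the number of unidirectional links at node $j$.

### 4.1. Lower bound

Suppose that $k$ distinct nodes of layer $r$ eventually become strays. Let $T$ be the first $k$ of them, ordered by the time of first marking, with ties broken arbitrarily.

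When $j\in T$ is first marked, at most $|\vartheta|+d_j/d$ of its supporters are marked. All of $U_1$ is marked initially, and afterwards any node without input is marked. So each unmarked supporter of $j$ has received input from $U_r$ or from an earlier member of $T$. It therefore has a synthesis link to an earlier member of $T$, or a unidirectional link with $U_r\cup T$.

By (R3), the first case accounts for at most $\omega\ell k$ of the links between $T$ and its supporters. By (R4), the second accounts for at most $2\omega\ell k$ further links. Together with (R1), this gives

$$\tfrac34k\,y\ell\le\sum_{j\in T}m_j\le|\vartheta|k+(3+1/d)\,\omega\ell k .$$

This is false for small $\omega$ and large $c$. The trajectory thus stays in $\mathcal T(U)$ forever, and each $U\in\mathcal U$ gives a different attractor.

### 4.2. Upper bound

Since $B(t)$ determines $F(t+1)$, different attractors visit different TF states. It suffices to count the possible sets $B$.

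Each $B$ is the set of TFs with no synthesis link to some gene set $F$. Let $\bar F\supset F$ be the set of genes with no synthesis link to $B$. Then $B$ is also the set of TFs with no synthesis link to $\bar F$, so $B$ and $\bar F$ determine each other.

By (4), at most $e^{(1+o(1))n\ell}$ such pairs have a member of size at most $n$. For sizes $xn$ and $x'n$ with $x,x'\ge1$, the expected number of pairs without synthesis links is at most $e^{(x+x'-xx'+o(1))n\ell}$, and

$$x+x'-xx'=1-(x-1)(x'-1)\le1 .$$

Summing over the at most $NP$ sizes and using Markov's inequality completes the proof. ∎

## 5. Long-lived attractors at finite noise

### 5.1. Control of the strays

With noiseless TFs, a gene that is silenced by accident removes its own supporters, and it then recovers only through noise. We therefore follow the strays over a window of $R=c^{\zeta/2}$ updates.

**Lemma 3.** *Let $U$ be regular and $\beta<\infty$. Suppose that layer $r$ has just been updated and has at most $k$ strays. With probability $1-e^{-\Omega(n)}$, it has at most $2k$ strays throughout its next $R$ updates, and at most $k$ after the last.*

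*Proof.* Let $T_0$ be the initial set of strays. A node outside $U_r$ has an *onset* when it passes from unmarked to marked.

Given $T^*\subset V_r\setminus U_r$ with $|T^*|\le2k$, call a supporter of $j\in T^*$ *clean* if it has no other synthesis link with $T^*$ and no unidirectional link with $U_r\cup T^*$. Let $m_j'$ count the clean supporters of $j$. By (R3) and (R4),

$$\sum_{j\in T^*}(m_j-m_j')\le4\omega\ell k. \tag{8}$$

Different nodes have different clean supporters. While the marked set of layer $r$ lies in $U_r\cup T^*$, a clean supporter of $j$ can receive input only from $j$.

*Few nodes have an onset.* Suppose that $k/4$ non-weak nodes have an onset in the window. Let $T$ be the first $k/4$, with first onset times $t_j$. Let $T^*$ consist of $T$, $T_0$ and the weak nodes. Before the last of the times $t_j$, all strays lie in $T^*$.

Fix $T$ and the $t_j$, and condition on a marked set contained in $U_r\cup T^*$. The clean supporters of the unmarked nodes of $T$ are then marked independently with probability $\rho_{\bar r}$. By (3) and (6), any given unmarked subset $T'\subset T$ becomes entirely marked at the next update with probability at most

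$$\prod_{j\in T'}Ce^{\beta d_j/d}\lambda_r^{m_j'} .$$

Multiply these bounds over successive updates, and sum over $T$ and the $t_j$. Using (8), (R4) and (R2), the probability that $k/4$ non-weak nodes have an onset is at most

$$
e^{O(\omega)\ell k}\,\frac{(CRNc^{-1-\zeta})^{k/4}}{(k/4)!}
\le\exp\Big[-\Big(\frac\zeta8-O(\omega)-o(1)\Big)\ell k\Big]=e^{-\Omega(n)}. \tag{9}
$$

Outside this event there are at most $k+k/4+k/4$ strays throughout the window.

*Few strays persist.* Fix $k/4$ non-weak nodes $T\subset T_0$. Suppose that they are all still marked and that there are at most $2k$ strays.

If $r=1$, (R4) shows that at least $k/8$ genes of $T$ have $d_j\le8\omega\ell$. Whatever the TF state, each is next expressed with probability at least $\phi(\beta\vartheta-8\beta\omega\ell/d)\ge c^{-\zeta/4}$.

If $r=2$, take $T^*$ to be the current set of strays. For $\omega\le y/32$, (8) shows that at least $k/8$ TFs of $T$ have a clean supporter. These supporters are independently silent with probability at least $\phi(-\beta\vartheta-\beta)$. A TF with a silent constituent is absent with probability at least $1/2$.

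In both cases all of $T$ survives the next update with probability at most $\exp(-c^{-\zeta/4}k/8)$. So the probability that some such $T$ stays marked for the whole window, while the strays number at most $2k$, is at most $2^k\exp(-c^{\zeta/4}k/8)\le e^{-n}$.

A stray at the end of the window is weak, or has had an onset, or has been marked throughout. Outside the two exceptional events there are at most $3k/4$ such nodes. ∎

Initially there are no gene strays. At the first TF update every supporter is marked, so a TF $\mu\notin U_2$ is marked with probability at most $C\lambda_2^{m_\mu}$. The estimate (9) and (R1) then give at most $k/2$ TF strays, except with probability $e^{-\Omega(n)}$.

We now apply Lemma 3 to successive windows in each layer, and (7) at each step. The probability of leaving $\mathcal T(U)$ by time $t$ is at most $t\,e^{-\Omega(n)}$. This proves Theorem 2(i). ∎

### 5.2. Overlaps between attractors

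Conditional on $U$ being free, the expected number of free pairs $U'$ with $|U_r\cap U_r'|=y_rn$ is, by (4), at most

$$\exp\big[(\sigma-y_1-y_2+y_1y_2+o(1))\,n\ell\big]. \tag{10}$$

Indeed, we choose $(x_r-y_r)n$ new nodes in each layer and exclude $(x_1x_2-y_1y_2)n^2$ further links. The choice of the common nodes costs only $e^{O(n)}$.

The bilinear function $y_1+y_2-y_1y_2$ takes the values $0,x_1,x_2,\sigma$ at the corners of $[0,x_1]\times[0,x_2]$. It is therefore positive away from the origin. Since $|\mathcal U|=e^{(\sigma-o(1))n\ell}$, Markov's inequality shows that whp all but an exponentially small fraction of couples in $\mathcal U$ share at most $\chi n$ nodes in each layer.

By contrast, the argument for (7) shows that two independent copies in the same attractor share at least $(\rho_1^2x_1-O(\omega))n$ silent genes, with probability $1-e^{-\Omega(n)}$. This separation is of the kind associated with one step of replica symmetry breaking, as suggested in [4].

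## 6. Upper bound at finite noise

To prove Theorem 2(ii), we find a small collection of states that the dynamics visits from every initial condition. Fix $\chi<1/2$ and $\kappa>0$, and put

$$v_r=1/\gamma_{\bar r}=\rho_r/u_r,\qquad K=12/(\gamma_2\chi),\qquad q=\phi(\beta\vartheta-\beta K/d).$$

Note that $v_1\ge1$ and $u_1,u_2<1$. We choose afresh a small $\delta>0$, and then $\omega>0$ with $\omega\ln(1/\omega)+2\omega/u_1\le\delta/2$.

### 6.1. Classification of TF states

For a TF set $B$, let $f_i(B)$ be the probability that gene $i$ is next silent. Call $B$ *tame* if fewer than $\chi n/2$ genes receive more than $K$ unidirectional links from it. A gene receiving at most $K$ such links has $f_i\le1-q$.

Call a gene *exposed* if it receives any unidirectional link from $B$. Unexposed genes have $f_i\le\rho_1$. Exposed genes may be silenced more reliably, and we must show that this does not increase the count. Define

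$$
m(B)=\frac1n\sum_if_i,\qquad
L(B)=\min\Big\{v_1,\ \frac1n\sum_{i\text{ exposed}}f_i\Big\},\qquad
X(L)=\frac{v_1-(1-\rho_1)L}{\rho_1}.
$$

As $L$ increases from $0$ to $v_1$, $X(L)$ decreases from $1/u_1$ to $v_1$.

For a gene set $E$, let $A(E)$ be the set of TFs with at most $\omega\ell$ synthesis links to $E$. We say that $B$ is *covered at level* $L\in[0,v_1]$ if $|B|\ge(v_2-\delta)n$ and some $E$ satisfies

$$
(X(L)+\delta)n\le|E|\le2n/u_1,\qquad |A(E)|\ge(1/u_2-6\delta)n,\qquad |B\setminus A(E)|\le\delta n .
$$

**Lemma 4** (Appendix C). *Let $F\to B\to F'\to B'$ be successive marked sets. Whp, each statement below holds with probability $1-o(1)$ over the noise, uniformly over the set appearing in its hypothesis.*

*(a) If $|F|\ge\chi n$, then $B$ is tame.*

*(b) If $|F|\le(v_1-\delta)n$, then $|F'\setminus F|\le\delta n$.*

*(c) If $|B|\le(v_2-\delta)n$, then $|B'|\le\chi n$.*

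*(d) If $m(B)\ge v_1+2\delta$, then $|B'|\le(v_2-\delta)n$ or $B'$ is covered at level $L(B)$.*

**Lemma 5** (Appendix D). *Whp, at most $e^{(\Sigma+O(\delta))n\ell}$ sets $B$ are covered at some level $L\le L(B)+\delta$.*

Let $\mathcal G$ consist of the sets counted in Lemma 5, together with all sets of size at most $\chi n$ in either layer. For small $\delta$, we have $|\mathcal G|\le e^{(\Sigma+\chi+o(1))n\ell}$.

### 6.2. Every trajectory visits $\mathcal G$

We claim that from any initial state the dynamics visits $\mathcal G$ within a bounded number of steps, with probability at least $e^{-\kappa n/2}$.

*Step 1.* Let $t^*$ be the first time at which $B(t)$ is tame and $m(B(t))<v_1+2\delta$. With probability $1-o(1)$, all applicable conclusions of Lemma 4 hold during the first $v_1/\delta+5$ steps. Suppose that in this period $\mathcal G$ is not visited and $t^*$ does not occur.

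By (a), every $B(t)$ is tame, so $m(B(t))\ge v_1+2\delta$. By (c), $|B(t)|>(v_2-\delta)n$ except possibly at the last step. By (d), $B(t+1)$ is then covered at level $L(B(t))$, with the same exception. Since $B(t+1)\notin\mathcal G$,

$$L(B(t+1))<L(B(t))-\delta .$$

This cannot happen more than $v_1/\delta$ times in succession. Hence $\mathcal G$ is visited or $t^*$ occurs.

*Step 2.* Consider time $t^*$. If $m(B)>v_1-2\delta$, the genes with $f_i\le1-q$ have $\sum f_i\ge(v_1-2\delta-\chi/2)n\ge4\delta n$. Choose a set of them with $4\delta n\le\sum f_i\le4\delta n+1$. Since $1-f_i\ge e^{-f_i/q}$, they are all expressed with probability at least $e^{-(4\delta n+1)/q}$.

Conditional on this event, the mean number of silent genes is at most $(v_1-2\delta)n$. If $m(B)\le v_1-2\delta$, the same holds without conditioning. Chebyshev's inequality then gives $|F(t^*+1)|\le(v_1-\delta)n$ with probability at least $e^{-5\delta n/q}$.

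*Step 3.* Suppose that $\chi n<|F|\le(v_1-\delta)n$. By (a), at least $\chi n/2$ genes of $F$ are next expressed, independently, with probability at least $q$ each. By (b), at most $\delta n$ other genes fall silent. For $\delta\le q\chi/6$ we obtain $|F'|\le|F|-\delta n$ with probability $1-o(1)$. After at most $v_1/\delta$ such steps the state is in $\mathcal G$.

Taking $\delta<q\kappa/10$ proves the claim.

### 6.3. Completion of the proof

By the claim and the Markov property, $\mathcal G$ is visited before time $e^{\kappa n}$ with probability at least $2/3$, from any initial state. Let $t\ge e^{\kappa n}$, and let $\mathbf s^m,\mathcal T^m$ be as in the definition of $M(t)$. From $\mathbf s^m$, with probability at least $1/3$, the trajectory both makes such a visit and ends in $\mathcal T^m$. Decomposing over the first visit gives

$$
\frac13\le\sum_{t'<e^{\kappa n}}\ \sum_{S\in\mathcal G}\mathrm P\big(\mathbf s(t)\in\mathcal T^m\mid\text{start from the marked set }S\text{ at time }t'\big).
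$$

The sets $\mathcal T^m$ are disjoint, so summing over $m$ yields $M(t)\le3e^{\kappa n}|\mathcal G|$. As $\kappa n=o(n\ell)$ and $\chi$ is arbitrary, Theorem 2(ii) follows. ∎

## 7. Discussion

Formula (2) makes the role of bidirectionality quantitative. With noiseless TFs, $\Sigma>0$ exactly when

$$p\,(1-e^{-\beta})>\phi(\beta\vartheta).$$

If genes are silent by default ($\vartheta<0$), every $p>0$ gives exponentially many long-lived attractors at low enough noise. As the noise vanishes, $\Sigma\to1$, which recovers the exponent of Theorem 1. For $\vartheta=0$ the condition needs $p>1/2$, and at $p=1$ it reads $\beta>\ln2$. The parameters $\alpha$ and $d$, and the signs of the unidirectional links, do not enter at leading order.

The formula also clarifies the effect of TF noise. The attractor simulations in [4] use $\vartheta=\epsilon$. For that choice $\rho_1+\rho_2\le1$ whenever $\hat\beta\le\beta$, so $\Sigma=0$, in qualitative agreement with the fragility reported there. For $\vartheta<0$, however, $\Sigma$ is close to one when both noise levels are low. TF noise therefore does not in itself destroy multistability.

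The results have several limitations. They require $c$ to be large, and so do not cover the value $c=1$ simulated in [4]. They assume excitatory self-regulation. The statement $\Sigma=0$ excludes memory of order $N(\ln c)^2/c$, but not smaller amounts. Finally, we do not claim that these attractors carry the stationary measure or are reached from random initial states. For $\alpha=1$, free pairs with $x_1,x_2>1$ cannot be found by local or low-degree algorithms [9]. This suggests that the attractors must be prepared by external fields, and it would be interesting to know how many genes must be controlled to move between them.

## Appendix A. Number of free pairs

The first moment is $\mathrm EZ=\binom N{x_1n}\binom P{x_2n}(1-c/N)^{x_1x_2n^2}=e^{(\sigma+o(1))n\ell}$. As in [9, 10], we combine a second moment bound with concentration.

Let $Z'$ count the pairs without synthesis links of sizes $n_1=x_1n$ and $n_2=x_2n+n/\ell^2$. Then $\mathrm EZ'\ge e^{-O(n/\ell)}\mathrm EZ$, and

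$$\mathrm E[Z'^2]/(\mathrm EZ')^2=\mathrm E\,(1-c/N)^{-J_1J_2}.$$

Here $J_r=z_rn_r$ is the overlap of two uniform subsets of $V_r$ of size $n_r$, and $J_1,J_2$ are independent.

Put $a_r=x_r/(x_1+x_2)$ and $\nu=\min(x_1/x_2,x_2/x_1)$. Young's inequality gives $z_1z_2\le\sum_ra_rz_r^{1/a_r}\le\sum_ra_rz_r^{1+\nu}$. Since $\sigma>0$, we can fix $g$ with $x_1x_2/(x_1+x_2)<g<1$. Then

$$(1-c/N)^{-J_1J_2}\le\prod_r\exp(g\ell J_rz_r^\nu).$$

The probability of the overlap $J_r$ is at most $\binom{n_r}{J_r}(n_r/|V_r|)^{J_r}\le\exp[-J_r\ln(z_rc/(C_1\ell))]$, for a constant $C_1$. The function

$$\ln\frac{zc}{C_1\ell}-g\ell z^\nu$$

is concave in $\ln z$, and it is positive at both $z_0=\ell^2/c$ and $z=1$. Each overlap with $z_r\ge z_0$ therefore contributes at most one to $\mathrm E\exp(g\ell J_rz_r^\nu)$. The remaining overlaps contribute at most $\exp(\ell n_rz_0^{1+\nu})$ in total. The Paley–Zygmund inequality now gives

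$$\mathrm P(Z'\ge\mathrm EZ'/2)\ge\frac{(\mathrm EZ')^2}{4\,\mathrm E[Z'^2]}\ge\tfrac14\exp(-nc^{-1-\nu/2}). \tag{A.1}$$

Define $Y=\sum_Ue^{-\ell^4D(U)}\ge Z'$. The sum runs over all pairs of sizes $n_1,n_2$, and $D(U)$ counts the TFs of $U_2$ with a synthesis link to $U_1$. Changing the links of one TF changes $\ln Y$ by at most $\ell^4$. The bounded differences inequality [14] gives

$$\mathrm P\big(|\ln Y-\mathrm E\ln Y|\ge n/\ell\big)\le2\exp\Big(-\frac{2n^2}{P\ell^{10}}\Big)=2\exp\Big(-\frac{2n}{\alpha c\ell^9}\Big).$$

This is smaller than the right side of (A.1). Hence $\mathrm E\ln Y\ge\ln(\mathrm EZ'/2)-n/\ell$, and whp $Y\ge e^{-O(n/\ell)}\mathrm EZ$.

The pairs with $D>n/\ell^2$ contribute at most $e^{O(n\ell)-n\ell^2}\le1$ to $Y$. Every other pair is obtained by adding $n/\ell^2$ TFs to a free pair. Thus $Y\le1+\binom P{n/\ell^2}Z=1+e^{O(n/\ell)}Z$, which proves Lemma 1. ∎

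## Appendix B. Regularity of free pairs

Conditioning on $U$ being free affects only the pairs $(i,\mu)\in U_1\times U_2$. All pairs remain independent, and each carries a unidirectional link with probability at most $d/N$. Within a layer the $m_j$ are independent binomial variables. By (6),

$$\mathrm E\lambda_r^{m_j}\le c^{-1-2h},\qquad \mathrm P(m_j<y\ell)\le\lambda_r^{-y\ell}c^{-1-2h}\le c^{-1-h}.$$

**(R1)** By (5), this fails with probability at most $[O(c^{-h})]^{k/4}=e^{-\Omega(n)}$.

**(R2)** The terms are at most $c^{-2\zeta}$, and their total mean is $O(Nc^{-1-2h})$. By (5), the failure probability is at most $\exp(-Nc^{-1+\zeta})\le e^{-n}$.

**(R3)** It suffices to treat $|T|=2k$, for which there are at most $e^{3\delta n}$ choices. The numbers $D$ of synthesis links from the nodes of $U_{\bar r}$ to $T$ are independent, with $\mathrm P(D=j)\le(2\delta)^j/j!$. Hence $\mathrm E(2\delta)^{-(D-1)_+}\le1+2\delta$, and

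$$\mathrm P\Big(\sum(D-1)_+\ge\omega\delta n\Big)\le\exp\Big[\delta n\Big(2x_{\bar r}-\omega\ln\frac1{2\delta}\Big)\Big].$$

By (5), there are more than $\omega n$ endpoints with probability at most $(2ex_{\bar r}\delta/\omega)^{\omega n}$. For $\delta$ small in terms of $\omega$, both bounds are below $e^{-4\delta n}$.

**(R4)** Each count has mean $O(k)$. By (5), it exceeds $\omega\ell k$ with probability at most $[O(1/\ell)]^{\omega\delta n}$, which again outweighs the $e^{3\delta n}$ choices.

**(R5)** The exponent in (10) equals $(y_1-1)(y_2-1)-(x_1-1)(x_2-1)+o(1)$. This is at most $o(1)$ for $1\le y_1\le x_1$ and $0\le y_2\le x_2$. The conditional mean of the count is thus at most $e^{o(n\ell)}$, and the count exceeds $e^n$ times its mean with probability at most $e^{-n}$. ∎

## Appendix C. One-step estimates

In (a)–(c) we bound the failure probability averaged over both network and noise, and show that its sum over all starting sets is exponentially small in $N$. Markov's inequality then gives the statement uniformly, whp.

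**(a)** The set $B$ is stochastically decreasing in $F$, and subsets of tame sets are tame. So we may take $|F|=\chi n$. With $a=\gamma_2\chi/2$, (3) gives $\mathrm E\tau_\mu\le Cc^{-2a}$.

Fix a set $T$ of $\chi n/2$ genes, and let $D_\mu$ count the unidirectional links from $\mu$ to $T$. Given the synthesis links and $\tau_\mu$, it is dominated by a binomial variable with parameters $|T|$ and $d/N$. Different TFs are independent, so

$$\mathrm E\,c^{\,a\sum_\mu\tau_\mu D_\mu}\le\big[1+O(c^{-2a}\,c^{a}\ell/c)\big]^P\le e^n .$$

Therefore $\mathrm P(\sum_\mu\tau_\mu D_\mu\ge K|T|)\le e^{n-3\chi n\ell}$. There are at most $e^{2\chi n\ell}$ choices of $F$ and $T$.

**(b)** Fix $F$ and a disjoint gene set $T$ of size $\delta n$. The variable $\tau_\mu$ is independent of the links between $\mu$ and $T$. By (3),

$$\mathrm P(T\subset F')\le C^{|T|}\prod_\mu\Big[1-\mathrm E\tau_\mu\,\big(1-\mathrm Ee^{-\beta\sum_{i\in T}\xi_i^\mu}\big)\Big].$$

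The last expectation is $(1-\gamma_1c/N+O(1/N))^{\delta n}\le1/2$. Also $\mathrm E\tau_\mu\ge\rho_2(1-\gamma_2c/N)^{|F|}=\Omega(c^{-1+\gamma_2\delta})$. The probability is thus at most $\exp[-\Omega(Nc^{-1+\gamma_2\delta})]$, while there are only $e^{O(n\ell)}$ choices of $F$ and $T$.

**(c)** Fix $B$ and a TF set $T$ of size $\chi n$. Different genes are independent, so (3) gives

$$\mathrm P(T\subset B')\le C^{|T|}\prod_i\big[1-\gamma_2\,\mathrm P(i\in F',\ i\text{ has a synthesis link to }T)\big].$$

The mean of $e^{-w_i}\mathbf 1\{i\text{ unexposed}\}$ factorises over TFs and equals $(1-\gamma_1c/N-O(1/N))^{|B|}=\Omega(c^{-1+\gamma_1\delta})$. Forbidding synthesis links to $T$ multiplies this mean by at most $(1-e^{-\beta}c/N)^{|T|}\le1/2$.

By the lower bound in (3), the probability inside the product is then $\Omega(c^{-1+\gamma_1\delta})$. We conclude as in (b).

**(d)** We first establish a property of the network. Consider a gene set $E$ with weights $a_i\in\{\rho_1,1\}$ and total weight $(v_1+\delta)n$. There are $e^{O(n\ell)}$ such weighted sets. Put

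$$Q_\mu=\prod_{i\in E}(1-\gamma_2a_i\eta_i^\mu).$$

These variables are independent, with $\mathrm EQ_\mu\le c^{-1-\gamma_2\delta}$. For $\mu\notin A(E)$ we have $Q_\mu\le(1-u_1)^{\omega\ell}\le c^{-\omega u_1}$.

Let $2\zeta'=\min(\gamma_2\delta,\omega u_1)$. By (5), $\sum_{\mu\notin A(E)}Q_\mu$ exceeds $Nc^{-1-\zeta'}$ with probability at most $\exp(-Nc^{-1+\zeta'})$. So whp this sum is $o(n)$ for every weighted set.

Now fix such a network, and a set $B$ with $m(B)\ge v_1+2\delta$. Give weight $a_i=1$ to exposed genes and $a_i=\rho_1$ to the others. Generate $F'$ in two stages: gene $i$ is *eligible* with probability $f_i/a_i\le1$, and an eligible gene is silent with probability $a_i$.

By Chebyshev's inequality, with probability $1-o(1)$ we can select after the first stage an eligible set $E$ of weight $(v_1+\delta)n$ that contains at most $(L(B)+\delta)n$ exposed genes. It follows that

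$$(X(L(B))+\delta)n\le|E|\le2n/u_1 .$$

Averaging (3) over the second stage shows that $\mu\in B'$ with probability at most $CQ_\mu$. Hence $|B'\setminus A(E)|\le\delta n$ with probability $1-o(1)$. Since $\pi_\mu\le\rho_2$, we also have $|B'\cap A(E)|\le\rho_2|A(E)|+\delta n$ with probability $1-o(1)$.

If $|B'|>(v_2-\delta)n$, these two bounds and $\rho_2\ge1/2$ give $|A(E)|\ge(1/u_2-6\delta)n$. So $B'$ is covered at level $L(B)$. ∎

## Appendix D. Number of covered sets

Let $|E|=xn$ with $1+\delta\le x\le2/u_1$. A given TF belongs to $A(E)$ with probability at most $\omega^{-\omega\ell}c^{-(1-\omega)x}\le c^{-x+\delta/2}$. By (4), the expected number of pairs $(E,A)$ with $A\subset A(E)$ and $|A|=x'n$ is at most

$$
\exp\Big\{\Big[1+\frac\delta2-\Big(x-\frac\delta2-1\Big)(x'-1)+o(1)\Big]n\ell\Big\}. \tag{D.1}
$$

The exponent is negative at $x'=6/(u_1\delta)$. So whp $|A(E)|\le6n/(u_1\delta)$ for all such $E$, and we need only count sets $A$ up to this size.

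A set covered at one level is covered at all higher levels. We may therefore restrict $L$ to a finite grid in $[0,v_1]$ of spacing at most $\delta$, and count the sets $B$ covered at level $L$ with $L(B)\ge L-2\delta$.

We bound the expected number of triples $(E,A,B)$. Here $x\ge X(L)+\delta$ and $x'\ge1/u_2-6\delta\ge1$, so the bracket in (D.1) is at most

$$1-(X(L)-1)(1/u_2-1)+O(\delta).$$

Given $A$, there are at most $2^{|A|}e^{(\delta+o(1))n\ell}=e^{O(\delta)n\ell}$ choices of $B$.

It remains to account for the condition $L(B)\ge L-2\delta$. Fix a triple and condition on the synthesis links at $E$, which decide whether $A\subset A(E)$. The variables $Y_i=f_i(B)\mathbf 1\{i\text{ exposed}\}\in[0,1]$ remain independent.

For $i\in E$ we have $\mathrm EY_i\le d|B|/N=O(\ell/c)$. For $i\notin E$, we use (3) and sum over the TF that supplies a unidirectional link:

$$
\mathrm EY_i\le C\,\frac{d|B|}N\,e^{\beta/d}\big(1-\gamma_1c/N+O(1/N)\big)^{|B|-1}=O(\ell c^{-2+\delta}),
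$$

because $|B|\ge(v_2-\delta)n$. Thus $\sum_i\mathrm EY_i=O(nc^{-1+\delta})$, and $\mathrm E\,c^{(1-2\delta)\sum_iY_i}\le e^{o(n)}$. Markov's inequality gives

$$\mathrm P\big(L(B)\ge L-2\delta\big)\le e^{-(L-O(\delta))n\ell}.$$

The expected number of triples is therefore at most $e^{(\Psi(L)+O(\delta))n\ell}$, where

$$\Psi(L)=1-(X(L)-1)(1/u_2-1)-L .$$

This function is affine in $L$, with

$$\Psi(0)=\frac{u_1+u_2-1}{u_1u_2},\qquad\Psi(v_1)=-\frac{v_1-1}{u_2}\le0 .$$

Hence $\Psi\le\Sigma$ on $[0,v_1]$. Summing over the grid and applying Markov's inequality proves Lemma 5. ∎

## References

[1] Kauffman S A 1969 *J. Theor. Biol.* **22** 437

[2] Hannam R, Kühn R and Annibale A 2019 *J. Phys. A: Math. Theor.* **52** 334002

[3] Torrisi G, Kühn R and Annibale A 2020 *J. Stat. Mech.* 083501

[4] Hurry C J, Mozeika A and Annibale A 2022 Dynamics of sparse Boolean networks with multi-node and self-interactions, arXiv:2206.05228

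[5] Mori F and Mochizuki A 2017 *Phys. Rev. Lett.* **119** 028301

[6] Marcus S, Turner A M, Bunin G and Derrida B 2026 Fixed points of Boolean networks with sparse connections, arXiv:2603.01008

[7] Hwang S, Lanza E, Parisi G, Rocchi J, Ruocco G and Zamponi F 2020 On the number of limit cycles in diluted neural networks *J. Stat. Phys.* **181** 2304

[8] Behrens F, Hudcová B and Zdeborová L 2023 Backtracking dynamical cavity method, arXiv:2303.16536

[9] Perkins W and Wang Y 2023 On the hardness of finding balanced independent sets in random bipartite graphs, arXiv:2307.13921

[10] Frieze A M 1990 *Discrete Math.* **81** 171

[11] Achlioptas D and Coja-Oghlan A 2008 Algorithmic barriers from phase transitions *Proc. 49th IEEE FOCS* p 793

[12] Coja-Oghlan A and Efthymiou C 2010 On independent sets in random graphs, arXiv:1007.1378

[13] Sipser M and Spielman D A 1996 *IEEE Trans. Inf. Theory* **42** 1710

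[14] McDiarmid C 1989 On the method of bounded differences *Surveys in Combinatorics* (Cambridge: Cambridge University Press) p 148
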